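\documentclass{article}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short solution of the parametric center problem\\ for the Abel differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p,q$ be real polynomials with antiderivatives $P,Q$. A theorem of Pakovich says that the Abel equation $y'=p(x)y^2+\varepsilon q(x)y^3$ has a center on $[a,b]$ for every real $\varepsilon$ exactly when $P$ and $Q$ are polynomials in one polynomial $W$ with $W(a)=W(b)$, and that this is also equivalent to the vanishing of all the moments $\int_a^bP^i\,dQ$ and $\int_a^bQ^i\,dP$. We give a short proof of both equivalences. It compares the two families of moments at the endpoints $a,b$ by means of the Lagrange inversion formula, and does not use the explicit classification of solutions of the polynomial moment problem.
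\end{abstract}

\section{Introduction}

Consider the Abel differential equation
\begin{equation}\label{abel}
y'=p(x)y^2+q(x)y^3
\end{equation}
on a real segment $[a,b]$. One says that it has a \emph{center} if $y(b)=y(a)$ for every solution with sufficiently small $y(a)$. Interest in this property comes from the center-focus problem of Poincar\'e, which for planar systems with homogeneous nonlinearities becomes a question about \eqref{abel} with trigonometric coefficients \cite{cher}.

Let $p,q\in\R[x]$, and let $P,Q$ be antiderivatives of $p,q$. The polynomial form of the \emph{composition condition} of Alwash and Lloyd \cite{al} requires that
\begin{equation}\label{comp}
P=\widetilde P\circ W,\qquad Q=\widetilde Q\circ W,\qquad W(a)=W(b)
\end{equation}
for some $\widetilde P,\widetilde Q,W\in\R[x]$. It forces a center, because the small solutions of \eqref{abel} are then the functions $\widetilde y\circ W$, where $\widetilde y$ is a small solution of $\widetilde y\,'=\widetilde P'\widetilde y^{\,2}+\widetilde Q'\widetilde y^{\,3}$ on $W([a,b])$. Not every center arises in this way \cite{ggs}.

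The \emph{parametric center problem} of Briskin, Fran\c{c}oise and Yomdin \cite{bfy1,bfy2} asks when all the equations
\begin{equation}\label{par}
y'=p(x)y^2+\varepsilon q(x)y^3,\qquad \varepsilon\in\R,
\end{equation}
have a center. After partial results in \cite{bpy2}, it was solved by Pakovich.

\begin{theorem}[\cite{p17}]\label{t1}
Let $p,q\in\R[x]$. Equation \eqref{par} has a center on $[a,b]$ for every $\varepsilon\in\R$ if and only if $P,Q$ satisfy \eqref{comp}.
\end{theorem}

It is known from \cite{bfy2} that a parametric center gives
\begin{equation}\label{mix}
\int_a^bP^i\,dQ=0,\qquad \int_a^bQ^i\,dP=0,\qquad i\ge 0
\end{equation}
(a proof is included in Section \ref{s4}). Thus Theorem \ref{t1} is a consequence of the following statement.

\begin{theorem}[\cite{p17}]\label{t2}
For $P,Q\in\R[x]$ and $a,b\in\R$, conditions \eqref{mix} and \eqref{comp} are equivalent.
\end{theorem}

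One half of \eqref{mix}, the \emph{polynomial moment problem}
\begin{equation}\label{mom}
\int_a^bP^i\,dQ=0,\qquad i\ge0,
\end{equation}
does not imply \eqref{comp} \cite{p02}. Pakovich and Muzychuk \cite{pm} showed that its solutions $Q$ are sums of solutions of the form \eqref{comp}, with possibly different polynomials $W$. Using this and a generalization of Ritt's second theorem, Pakovich \cite{p13} listed the remaining solutions in three explicit families. The proof in \cite{p17} transfers this list to $\R$ and examines six pairs of families. It involves equations on the top seven Chebyshev coefficients, arithmetic properties of $a$ and $b$, and a separate computation in degree six.

The purpose of this paper is to give a shorter proof. We quote the theorem of \cite{pm} and the classical theorems of L\"uroth, Engstrom and Ritt, all of which also underlie the original proof. The classification in \cite{p13} and the results of \cite{p17} are not used.

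In Section \ref{s2} we show that if \eqref{mom} holds and $P,Q$ generate $\R(x)$, then $P$ has a local extremum at $a$, and a certain difference of two values of $Q$ is even or odd under the involution of this extremum. In Section \ref{s3} we show that this cannot happen for $(P,Q)$ and $(Q,P)$ simultaneously. The main point is Lemma \ref{key}, which appears to be new. Near each endpoint, the series expressing a root of $Q$ through a root of $P$, and conversely, are mutually inverse, and Lagrange's formula shows that inversion destroys the parity.

Several ideas are borrowed. From \cite{p17} we keep the reduction to $\R(P,Q)=\R(x)$, the plan of treating the two halves of \eqref{mix} separately, and the use of the second coefficient of a polynomial. Our minimal factors are the $[a,b]$-indecomposable factors of \cite{bpy1}, and the case of two quadratic such factors was settled in \cite{bpy2}. Lemma \ref{pair} and Proposition \ref{one} are a weak real substitute for the classification in \cite{p13}, and they handle Chebyshev polynomials in the manner of \cite{p13,p17}. Expansions at infinity are a standard tool for \eqref{mom}; see \cite{pm}.

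\section{Polynomial moment problem over $\R$}\label{s2}

Throughout this section $a,b$ are distinct real numbers.

\subsection{Decompositions of polynomials}

Let $F\in\C[x]$ be non-constant. A polynomial $W\in\C[x]$ is a \emph{right factor} of $F$ if $F\in\C[W]$. We call $W_1,W_2$ \emph{equivalent}, and write $W_1\sim W_2$, if $W_2=\alpha W_1+\beta$ with $\alpha\ne0$. We call $W$ \emph{closed} if $W(a)=W(b)$. A non-constant closed polynomial is \emph{minimal} if it has no closed right factor of smaller degree. The Chebyshev polynomials are given by $T_n(\cos\theta)=\cos n\theta$.

\begin{theorem}[{\cite[Theorem 1.1]{pm}}]\label{PM}
If non-constant polynomials $P,Q$ satisfy \eqref{mom}, then $Q=\sum_jV_j\circ W_j$, where $V_j\in\C[x]$ and the $W_j$ are closed right factors of $P$.
\end{theorem}

\begin{theorem}[Engstrom \cite{en}, Ritt \cite{ritt}; see also \cite{sch}]\label{Ritt}
Any two right factors $W_1,W_2$ of a polynomial have a common right factor $V$ of degree $\gcd(\deg W_1,\deg W_2)$. If neither is a right factor of the other, then $V$ can be chosen so that, up to the order of $W_1,W_2$, either
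\[
W_1\sim V^n,\qquad W_2\sim V^sR(V^n),\qquad R\in\C[x],\quad n>1,\quad s>0,\quad \gcd(s,n)=1,
\]
or
\[
W_1\sim T_n\circ V,\qquad W_2\sim T_m\circ V,\qquad n,m>1,\quad\gcd(n,m)=1.
\]
\end{theorem}

In particular, right factors of $F$ of the same degree are equivalent. If $F$ is real, it follows that a monic right factor without constant term equals its complex conjugate. So every right factor of a real polynomial is equivalent to a real one.

We use L\"uroth's theorem in its polynomial form \cite{sch}: for non-constant $A,B\in\R[x]$ there is $W\in\R[x]$ such that $\R(A,B)=\R(W)$ and $A,B\in\R[W]$.

\subsection{Local symmetries}

By a \emph{germ} we mean an invertible analytic germ. A germ at a real point is \emph{real} if its Taylor coefficients are real. A germ $\sigma$ \emph{preserves} $F$ if $F\circ\sigma=F$. A germ preserving two polynomials preserves every element of the field they generate. Hence
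\begin{equation}\label{id}
\text{if }\R(P,Q)=\R(x),\text{ then only the identity preserves both $P$ and $Q$.}
\end{equation}

For a non-constant polynomial $F$, let $\mu_a(F)$ be the order of $F-F(a)$ at $a$. Write
\[
F-F(a)=\gamma u^d,\qquad d=\mu_a(F),\qquad u=(x-a)+O\big((x-a)^2\big),
\]
where $\gamma$ is a constant. The coordinate $u$ is real if $F$ is. The germs which fix $a$ and preserve $F$ are the rotations $u\mapsto\zeta u$ with $\zeta^d=1$. They form a cyclic group $G_a(F)$ of order $d$. If $W$ is a right factor of $F$, then $G_a(W)$ is the unique subgroup of $G_a(F)$ of order $\mu_a(W)$.

When $d$ is even, we write $\iota_F$ for $u\mapsto-u$, the only element of order two in $G_a(F)$. A function $H$ defined near $a$ is \emph{$\iota_F$-even} if $H\circ\iota_F=H$, and \emph{$\iota_F$-odd} if $H\circ\iota_F=-H$.

The same can be done at infinity. Let $c(F)$ be the mean of the roots of $F$, counted with multiplicity, and put
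\[
\rho_F(x)=2c(F)-x .
\]
Then $F$ is a constant multiple of $t^{\deg F}$, where $t=x-c(F)+O(1/x)$. A right factor $W$ of $F$ is preserved by the rotations $t\mapsto\zeta t$ with $\zeta^{\deg W}=1$. Thus \emph{all exponents in the expansion of $W$ in powers of $t$ are divisible by $\deg W$}. On the other hand, for any polynomial $H$ of degree $m\ge1$ with leading coefficient $h$,
\begin{equation}\label{inf}
H=h\Big(t^m+m\big(c(F)-c(H)\big)t^{m-1}+\cdots\Big).
\end{equation}
In particular, $c(W)=c(F)$ for every right factor $W$ of $F$ of degree at least two.

\subsection{Pairs of minimal factors}

\begin{lemma}\label{pair}
Let $W_1,W_2$ be inequivalent minimal right factors of a real polynomial $P$. Then there is $V\in\C[x]$ of degree $\gcd(\deg W_1,\deg W_2)$ such that, up to the order of $W_1,W_2$, one of the following holds:
\begin{enumerate}
\item[1)] $W_1\sim V^2$ and $W_2\sim S\circ V$, where $S$ is an odd polynomial and $V(a)=-V(b)$;
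\item[2)] $W_1\sim T_n\circ V$ and $W_2\sim T_m\circ V$, where $n,m>1$.
\end{enumerate}
If $\mu_a(W_1)<\mu_a(W_2)$, then 1) holds with $W_1,W_2$ in the given order.
\end{lemma}

\begin{proof}
By minimality, neither polynomial is a right factor of the other, and the polynomial $V$ of Theorem \ref{Ritt} satisfies $V(a)\neq V(b)$.

Consider the first case of that theorem. The complex conjugates $\overline V$ and $\overline V^{\,n}$ are right factors of $P$. Hence $\overline V=\alpha V+\beta$ and $(\alpha V+\beta)^n\sim V^n$, which gives $\beta=0$. Since $V(a)^n=V(b)^n$ and $V(a)\ne V(b)$, neither value is zero, and $V(a)/V(b)$ is a real $n$-th root of unity other than $1$. So $V(a)=-V(b)$, $n$ is even and $s$ is odd. Now $V^2$ is a closed right factor of $W_1$, whence $n=2$. This is 1). Here $\mu_a(W_1)=\mu_a(V)\le\mu_a(W_2)$, because $V(a)\ne0$.

It remains to show that $\mu_a(W_1)=\mu_a(W_2)$ in the second case. Write $V(a)=\cos\varphi$ and $V(b)=\cos\psi$ with $\varphi,\psi\in\C$. As $\cos n\varphi=\cos n\psi$, we may choose the sign of $\psi$ so that $n(\varphi-\psi)\in2\pi\Z$. If $T_m'(V(a))=0$, then $\sin m\varphi=0$, so $\cos m\psi=\cos m\varphi=\pm1$ and $m(\varphi-\psi)\in2\pi\Z$. Since $\gcd(n,m)=1$, this would give $V(a)=V(b)$. Therefore $\mu_a(W_2)=\mu_a(V)$, and by symmetry $\mu_a(W_1)=\mu_a(V)$.
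\end{proof}

\subsection{Two types of solutions}

\begin{proposition}\label{one}
Let $P,Q\in\R[x]$ be non-constant polynomials satisfying \eqref{mom} and $\R(P,Q)=\R(x)$. Then $\mu_a(P)$ is even and, with $\iota=\iota_P$ and $\rho=\rho_P$, at least one of the following holds.
\begin{enumerate}
\item[A)] The polynomial $P\circ\rho$ is $\iota$-even. There are two real germs $\sigma$ taking $a$ to $b$, one increasing and one decreasing, such that $P\circ\sigma=P$ and $Q\circ\sigma-Q$ is $\iota$-odd.
\item[B)] We have $P\circ\rho=P$, and $Q\circ\rho-Q$ is $\iota$-even or $\iota$-odd. Moreover, $\rho(a)=b$ or $c(Q)=c(P)$.
\end{enumerate}
\end{proposition}

We say accordingly that the ordered pair $(P,Q)$ is of \emph{type A} or of \emph{type B}.

\begin{proof}
Let $W_1,\dots,W_r$ be real representatives of the equivalence classes of minimal right factors of $P$. Every closed right factor of $P$ is a polynomial in one of them, so Theorem \ref{PM} gives
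\begin{equation}\label{sum}
Q=\sum_{j=1}^rV_j\circ W_j,\qquad V_j\in\C[x].
\end{equation}
A common right factor of all the $W_j$ is a right factor of both $P$ and $Q$, and so has degree one. By Theorem \ref{Ritt},
\begin{equation}\label{gcd}
\gcd(\deg W_1,\dots,\deg W_r)=1.
\end{equation}
Since no polynomial of degree one is closed, $r\ge2$.

\medskip
\noindent\emph{Case A: the numbers $\mu_a(W_j)$ are all equal.}
Then the groups $G_a(W_j)$ coincide. Their elements preserve $P$ and $Q$, so $\mu_a(W_j)=1$ by \eqref{id}. If $P=P_j\circ W_j$, then $\mu_a(P)/\mu_a(W_j)$ and $\mu_b(P)/\mu_b(W_j)$ both equal the multiplicity of $P_j$ at $W_j(a)=W_j(b)$. So the numbers $\mu_b(W_j)$ are all equal too, and the same argument gives $\mu_b(W_j)=1$.

Hence for each $j$ there is a real germ $\sigma_j$ which takes $a$ to $b$ and preserves $W_j$, and therefore $P$. These germs are distinct. Indeed, if $\sigma_i=\sigma_j$, this germ preserves the common right factor of $W_i,W_j$ that generates $\R(W_i,W_j)$. That factor is then closed, and $W_i\sim W_j$ by minimality.

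The germs $\sigma_1^{-1}\circ\sigma_j$ are thus distinct real elements of $G_a(P)$, and a real rotation has $\zeta=\pm1$. It follows that $r=2$, that $\mu_a(P)$ is even, and that $\sigma_1=\sigma_2\circ\iota$. In particular, one of $\sigma_1,\sigma_2$ is increasing and the other is decreasing. With $Q_2=V_2\circ W_2$ we obtain
\[
Q\circ\sigma_1-Q=Q_2\circ\sigma_2\circ\iota-Q_2=Q_2\circ\iota-Q_2,
\]
which is $\iota$-odd. In the same way $Q\circ\sigma_2-Q$ is $\iota$-odd.

By \eqref{gcd}, the polynomial $V$ of Lemma \ref{pair} has degree one. In both cases of the lemma its root is $c(W_1)=c(P)$. So $V\circ\rho=-V$, and $W_j\circ\rho\sim W_j$ for $j=1,2$. Consequently $P\circ\rho$ is a polynomial in each of $W_1,W_2$. It is therefore preserved by $\sigma_1$ and $\sigma_2$, and so by $\iota$. This proves A).

\medskip
\noindent\emph{Case B: the numbers $\mu_a(W_j)$ are not all equal.}
Let $I$ be the set of indices for which this number is smallest, and $J$ the set of the other indices. By Lemma \ref{pair}, $\deg W_i=2k_i$ is even for $i\in I$, and for $j\in J$ the degree of $W_j$ is $k_i$ times an odd number, for every $i\in I$. By \eqref{gcd}, the greatest common divisor of the $k_i$ is $1$. So the $W_i$, $i\in I$, have a common quadratic right factor. The mean of its roots is $c(P)$, so it is preserved by $\rho$. Thus
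\[
P\circ\rho=P,\qquad W_i\circ\rho=W_i\quad(i\in I).
\]

Fix $i\in I$ with $k_i$ odd, let $j\in J$, and apply Lemma \ref{pair} to $W_i,W_j$. Changing $V_j$, we may assume that $W_j=S\circ V$. As $\rho$ preserves $V^2$ and $\deg V=k_i$ is odd, we have $V\circ\rho=-V$. Also $W_j(a)=W_j(b)=-W_j(a)$. Therefore
\[
W_j\circ\rho=-W_j,\qquad W_j(a)=0\qquad(j\in J).
\]
All these $W_j$ have odd degree. By the last assertion of Lemma \ref{pair}, they have the same multiplicity $\mu$ at $a$.

Since $\rho$ preserves $P=P_j\circ W_j$, the polynomial $P_j$ is even for $j\in J$. So $W_j^2$ is a right factor of $P$, of multiplicity $2\mu$ at $a$. Hence $\mu_a(P)$ is even and $\iota$ preserves $W_j^2$. As $\iota'(a)=-1$, this means that $W_j\circ\iota=(-1)^\mu W_j$. In the sum
\[
Q\circ\rho-Q=\sum_{j\in J}\big(V_j(-W_j)-V_j(W_j)\big)
\]
the $j$-th term is an odd polynomial in $W_j$. So composition with $\iota$ multiplies $Q\circ\rho-Q$ by $(-1)^\mu$.

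Finally, suppose that $c(Q)\ne c(P)$, and let $m=\deg Q$. By \eqref{inf} with $F=P$, both $t^m$ and $t^{m-1}$ occur in the expansion of $Q$. By \eqref{sum}, each of $m,m-1$ is divisible by one of the degrees $\deg W_1,\dots,\deg W_r$. The odd one must be divisible by a degree with index in $J$, hence by every $k_i$. The even one is divisible by at least one $k_i$. So some $k_i$ equals $1$. Then $W_i$ is a closed quadratic polynomial preserved by $\rho$, and $\rho(a)=b$. This proves B).
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}

\subsection{Plan of the proof}

The substitution $w=W(x)$ shows that \eqref{comp} implies \eqref{mix}. Conversely, assume \eqref{mix}. Taking $i=0$, we see that $P(a)=P(b)$ and $Q(a)=Q(b)$. So if one of $P,Q$ is constant, the other can serve as $W$.

Otherwise, L\"uroth's theorem gives real polynomials $\widetilde P,\widetilde Q,W$ with $P=\widetilde P\circ W$, $Q=\widetilde Q\circ W$ and $\R(\widetilde P,\widetilde Q)=\R(x)$. The pair $\widetilde P,\widetilde Q$ satisfies \eqref{mix} with the limits $W(a),W(b)$, and we must show that these limits coincide. It therefore suffices to derive a contradiction from \eqref{mix} for non-constant $P,Q$ with
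\[
\R(P,Q)=\R(x),\qquad a\ne b.
\]
Proposition \ref{one} then applies to both $(P,Q)$ and $(Q,P)$. By symmetry there are three cases, (A,A), (A,B) and (B,B), where the first letter is the type of $(P,Q)$ and the second is that of $(Q,P)$.

\subsection{Lemma on inverse series}

\begin{lemma}\label{key}
Let $P,Q\in\R[x]$ be non-constant, with $d=\mu_a(P)$ and $e=\mu_a(Q)$ even. Let $\sigma,\tau$ be real germs taking $a$ to $b$ such that
\[
P\circ\sigma=P,\qquad Q\circ\tau=Q,\qquad \sigma'(a)\tau'(a)>0.
\]
Suppose that $Q\circ\sigma-Q$ is $\iota_P$-odd, and that $P\circ\tau-P$ is $\iota_Q$-even or $\iota_Q$-odd. Then one of the germs $\sigma$, $\sigma\circ\iota_P$ preserves both $P$ and $Q$.
\end{lemma}

\begin{proof}
Replacing $P,Q$ by equivalent real polynomials, we may write $P=u^d$ and $Q=v^e$ near $a$, where $u,v$ are real, vanish at $a$, and satisfy $u'(a)=v'(a)=1$. Put
\[
f_1=v\circ u^{-1},\qquad f_2=v\circ\tau^{-1}\circ\sigma\circ u^{-1},
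\]
and let $g_1,g_2$ be the compositional inverses of these real power series. Then $f_1'(0)=1$, $f_2'(0)>0$, and
\[
Q=f_1(u)^e,\qquad Q\circ\sigma=f_2(u)^e,\qquad P=g_1(v)^d,\qquad P\circ\tau=g_2(v)^d .
\]
The hypotheses say that the series $f_1^e-f_2^e$ is odd, and that $g_1^d-g_2^d$ is even or odd. Since $e$ is even, the first of them gives $f_2'(0)=1$ and
\[
\big(f_k(z)/z\big)^e=E(z)+H_k(z),\qquad k=1,2,
\]
where $E$ is even, $E(0)=1$, and $H_1,H_2$ are odd.

Write $[z^r]$ for the coefficient of $z^r$. The Lagrange inversion formula \cite[Theorem 5.4.2]{st} states that $[z^{d+r}]\,g_k^d=\frac d{d+r}\,[z^r]\,(f_k/z)^{-d-r}$ for $r\ge0$. Thus
\begin{equation}\label{lag}
[z^{d+r}]\,(g_1^d-g_2^d)=\frac d{d+r}\,[z^r]\,\Delta_{(d+r)/e},
\end{equation}
where
\[
\Delta_\lambda=(E+H_1)^{-\lambda}-(E+H_2)^{-\lambda}
=\sum_{j\ge1}\binom{-\lambda}{j}E^{-\lambda-j}\,(H_1^j-H_2^j).
\]
The terms with odd $j$ form the odd part of $\Delta_\lambda$, and those with even $j$ form its even part. As $H_1(0)=H_2(0)=0$, these two parts are
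\[
(H_1-H_2)\big(-\lambda+O(z)\big)
\qquad\text{and}\qquad
(H_1^2-H_2^2)\Big(\frac{\lambda(\lambda+1)}2+O(z)\Big).
\]

Suppose that $H_2\ne\pm H_1$. Let $r_1$ and $r_2$ be the orders at zero of $H_1-H_2$ and $H_1^2-H_2^2$. Then $r_1$ is odd, $r_2$ is even, and both $z^{r_1}$ and $z^{r_2}$ occur in $\Delta_\lambda$ for \emph{every} $\lambda>0$. By \eqref{lag}, both $z^{d+r_1}$ and $z^{d+r_2}$ occur in $g_1^d-g_2^d$. So this series is neither even nor odd, a contradiction.

Hence $H_2=\pm H_1$. This means that $Q\circ\sigma=Q$ or $Q\circ\sigma=Q\circ\iota_P$, as required.
\end{proof}

\subsection{The cases (A,A), (A,B), (B,B)}

Note that the conclusion of Lemma \ref{key} contradicts \eqref{id}, since both germs take $a$ to $b\neq a$.

\medskip
\noindent\emph{The case (A,A).} Apply Lemma \ref{key} to the increasing germs $\sigma$ and $\tau$ which Proposition \ref{one} provides for $(P,Q)$ and $(Q,P)$.

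\medskip
\noindent\emph{The case (A,B).} Here $\rho_Q$ preserves $Q$, and $D=P\circ\rho_Q-P$ is $\iota_Q$-even or $\iota_Q$-odd. If $\rho_Q(a)=b$, apply Lemma \ref{key} to $\tau=\rho_Q$ and the decreasing germ $\sigma$ provided for $(P,Q)$.

Otherwise $c(P)=c(Q)$, so that $\rho_Q=\rho_P$ and $D$ is $\iota_P$-even. By \eqref{id} we have $D\ne0$, and since $D\circ\rho_Q=-D$, the polynomial $D$ is not constant. Both $\iota_P$ and $\iota_Q$ are elements of order two of the cyclic group $G_a(D^2)$. Thus $\iota_P=\iota_Q$, contrary to \eqref{id}.

\medskip
\noindent\emph{The case (B,B).} If $c(P)\ne c(Q)$, then $\rho_P(a)=b=\rho_Q(a)$, which is impossible for reflections with different centers. So $\rho_P=\rho_Q$. This reflection preserves $P$ and $Q$, again contrary to \eqref{id}.

\medskip
This proves Theorem \ref{t2}. \qed

\section{Proof of Theorem \ref{t1}}\label{s4}

Condition \eqref{comp} for $P,Q$ implies the same condition for $P,\varepsilon Q$, so it gives a center for every $\varepsilon$. Conversely, suppose that \eqref{par} has a center for every $\varepsilon$. Adding constants to $P,Q$ does not affect \eqref{comp}, so we may take $P(a)=Q(a)=0$. By Theorem \ref{t2}, it is enough to verify \eqref{mix}.

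For small $s,t$, the solution $y(x;s,t)$ of
\[
y'=s\,p(x)y^2+t\,q(x)y^3,\qquad y(a)=1,
\]
exists on $[a,b]$, is positive, and is analytic in $(s,t)$. The function $s\,y(x;s,\varepsilon s^2)$ solves \eqref{par} with initial value $s$. Hence $y(b;s,\varepsilon s^2)=1$ for each $\varepsilon$ and all sufficiently small $s$. Comparing coefficients of powers of $s$, and then of $\varepsilon$, we get $y(b;s,t)\equiv1$.

Integrating $(1/y)'$ and $(1/y^2)'$ over $[a,b]$ now gives
\[
sP(b)+t\int_a^by\,dQ=0,\qquad s\int_a^b\frac{dP}y+tQ(b)=0 .
\]
Putting $t=0$ in the first identity and $s=0$ in the second, we find $P(b)=Q(b)=0$. So both integrals vanish for all small $s,t$. Since
\[
y(x;s,0)=\frac1{1-sP}=\sum_{i\ge0}s^iP^i,\qquad
\frac1{y(x;0,t)}=\sqrt{1-2tQ}=\sum_{i\ge0}\binom{1/2}{i}(-2t)^iQ^i,
\]
and no coefficient $\binom{1/2}i$ is zero, equalities \eqref{mix} follow. \qed

\begin{thebibliography}{99}

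\bibitem{al} M. A. M. Alwash, N. G. Lloyd, \emph{Non-autonomous equations related to polynomial two-dimensional systems}, Proc. Roy. Soc. Edinburgh Sect. A 105 (1987), 129--152.

\bibitem{bfy1} M. Briskin, J.-P. Fran\c{c}oise, Y. Yomdin, \emph{Center conditions, compositions of polynomials and moments on algebraic curves}, Ergodic Theory Dynam. Systems 19 (1999), 1201--1220.

\bibitem{bfy2} M. Briskin, J.-P. Fran\c{c}oise, Y. Yomdin, \emph{Center conditions II, III: Parametric and model center problems}, Israel J. Math. 118 (2000), 61--82 and 83--108.

\bibitem{bpy1} M. Briskin, F. Pakovich, Y. Yomdin, \emph{Algebraic geometry of the center-focus problem for Abel differential equation}, arXiv:1211.1296.

\bibitem{bpy2} M. Briskin, F. Pakovich, Y. Yomdin, \emph{Parametric center-focus problem for Abel equation}, arXiv:1312.1609.

\bibitem{cher} L. A. Cherkas, \emph{Number of limit cycles of an autonomous second-order system}, Differ. Uravn. 12 (1976), 944--946.

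\bibitem{en} H. T. Engstrom, \emph{Polynomial substitutions}, Amer. J. Math. 63 (1941), 249--255.

\bibitem{ggs} J. Gin\'e, M. Grau, X. Santallusia, \emph{A counterexample to the composition condition conjecture for polynomial Abel differential equations}, arXiv:1705.07731.

\bibitem{p02} F. Pakovich, \emph{A counterexample to the ``composition conjecture''}, Proc. Amer. Math. Soc. 130 (2002), 3747--3749.

\bibitem{p13} F. Pakovich, \emph{Generalized ``second Ritt theorem'' and explicit solution of the polynomial moment problem}, Compos. Math. 149 (2013), 705--728.

\bibitem{p17} F. Pakovich, \emph{Solution of the parametric center problem for the Abel differential equation}, J. Eur. Math. Soc. 19 (2017), 2343--2369; arXiv:1407.0150.

\bibitem{pm} F. Pakovich, M. Muzychuk, \emph{Solution of the polynomial moment problem}, Proc. Lond. Math. Soc. (3) 99 (2009), 633--657.

\bibitem{ritt} J. F. Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. 23 (1922), 51--66.

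\bibitem{sch} A. Schinzel, \emph{Polynomials with Special Regard to Reducibility}, Cambridge University Press, 2000, Chapter 1.

\bibitem{st} R. P. Stanley, \emph{Enumerative Combinatorics}, Vol. 2, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
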